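# Every two-species Turing instability can end in a homogeneous state

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Turing instability describes how a uniform state breaks up, but not what replaces it. Simulations by Krause et al. (2024) indicate that, in four multistable transport models, it can be replaced by another uniform state. We prove that this can happen for every Jacobian and pair of diffusion coefficients satisfying the two-species Turing conditions. Adding a quadratic and a small cubic term to one equation gives a system with no stable pattern, in which almost every solution converges to a homogeneous equilibrium. The same nonlinearity works on every periodic box of dimension at most three that supports the instability, and on all sufficiently large boxes with no-flux boundaries. We prove the same for the biharmonic model of Krause et al. in an open parameter region. For their chemotaxis and nonlocal advection models, we find open parameter sets in which the instability is present but every solution becomes homogeneous.

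## 1 Introduction

Spots and stripes in tissues, chemical reactors and ecosystems are often attributed to the diffusion-driven instability of Turing (1952). Its appeal is that it can be detected from a Jacobian and a list of diffusion coefficients (Murray 2003). These data govern only the first stage of the dynamics, so it matters how far they constrain the final state.

Krause et al. (2024) addressed this question with reaction–diffusion, chemotaxis, biharmonic and nonlocal advection models, each having two kinetically stable equilibria. They simulated small perturbations of a Turing-unstable equilibrium for a finite time, with parameters and domain size within 5% of a base point. In most runs, a pattern appeared and then gave way to the other equilibrium. Transient Turing patterns have also been computed in neural fields (Elvin et al. 2009), plankton models (Al-Karkhi et al. 2020) and savanna models (van der Voort et al. 2025). Staal and Doelman (2025) used modulation equations to study whether a Turing bifurcation near a fold prevents tipping. Such methods cannot exclude stable patterns at other amplitudes or on other domains.

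The rigorous results that we know concern different systems. Scalar and cooperative reaction–diffusion equations have no stable patterns on convex domains (Casten and Holland 1978; Matano 1979; Kishimoto and Weinberger 1985), but they have no Turing instability either. When only one species diffuses, a Turing instability can coexist with the instability of all regular patterns (Marciniak-Czochra et al. 2017; Cygan et al. 2022). Those results rely on the immobile species and do not give convergence to a homogeneous state.

Here, we prove that the failure observed by Krause et al. can occur for **every** linearisation satisfying the two-species Turing conditions. The result covers almost all initial data, of any amplitude, and is uniform in the size of the domain. The main step shows that all steady states but one inherit the Turing instability. We also prove loss of patterning in the other three models of Krause et al.

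Section 2 introduces the models. Section 3 states and proves the results, and Section 4 discusses their scope.

## 2 Models & dispersion relations

Let $\Omega=\prod_{i=1}^N[0,L_i]$ with $N\le3$. Boundary conditions are periodic unless stated otherwise. We identify the Neumann problem with the even solutions on the doubled periodic box. Admissible wavevectors are denoted by $k$, and $\rho=|k|^2$. We write $\langle\cdot\rangle$ for the spatial mean and $\|\cdot\|$ for the $L^2$ norm.

The phase space $X$ is $H^2$ in each component, except that we use $H^3$ for the chemoattractant in Section 2.2. Each model is locally well posed in $X$, and solutions are smooth for $t>0$ (Henry 1981). A steady state is *linearly unstable* if its linearisation has an eigenvalue with positive real part. In each model, $P$ denotes the Turing-unstable equilibrium and $Q$ the competing one.

We call a subset of $X$ *negligible* if it is covered by countably many closed sets $Z_j$, where $Z_j$ meets each line parallel to some trigonometric polynomial $e_j\ne0$ at most once. "Almost every" means outside a negligible set.

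Negligible sets are meagre. They also have probability zero for any *random datum*, by which we mean a random element of $X$ whose real Fourier coefficients are independent and have densities. To see this, condition on the coefficients not occurring in $e_j$ and apply Fubini's theorem. Gaussian perturbations of $P$ of any amplitude are examples.

### 2.1 Reaction–diffusion system

Let $D>0$ and let $J$ be a real $2\times2$ matrix satisfying the Turing conditions

$$
\operatorname{tr}J<0,\qquad \delta:=\det J>0,\qquad B:=DJ_{11}+J_{22}>2\sqrt{D\delta}. \tag{1}
$$

These force $J_{12}J_{21}<J_{11}J_{22}<0$. For $\varepsilon>0$, consider

$$
\begin{aligned}
u_t&=\nabla^2u+J_{11}u+J_{12}v,\\
v_t&=D\nabla^2v+J_{21}u+J_{22}v+\frac{u^2-\varepsilon u^3}{J_{12}},
\end{aligned}\tag{2}
$$

where $u,v$ are deviations from the equilibrium $P=(0,0)$. Growth rates at $P$ solve

$$
\lambda^2+\big(|\operatorname{tr}J|+(1+D)\rho\big)\lambda+D\rho^2-B\rho+\delta=0 .
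$$

Thus $P$ is Turing unstable on $\Omega$ when $D\rho^2-B\rho+\delta<0$ for some admissible $\rho$. If $4\varepsilon\delta<1$, there are two further homogeneous equilibria, with

$$
u_\pm=\frac{1\pm\sqrt{1-4\varepsilon\delta}}{2\varepsilon}.
$$

We let $Q$ be the one with $u=u_+$.

### 2.2 Keller–Segel with Allee demographics

The remaining models are those of Krause et al. (2024), and their parameters are positive. The chemotaxis model is

$$
u_t=\nabla^2u-c\nabla\cdot(u\nabla v)+u(b-u)(u-d),\qquad v_t=D\nabla^2v+u-av, \tag{3}
$$

with $d<b$ and $u\ge0$. Here $P=(b,b/a)$ and $Q=(0,0)$. We call $\eta=b-d$ the *gap*. At $\eta=0$, the linearisation at $P$ in mode $k$ has real eigenvalues, negative trace and determinant $\rho\,\mu(k)$, where

$$
\mu(k)=D\rho+a-cb .
$$

### 2.3 Biharmonic instability

The fourth-order model is

$$
u_t=-D\nabla^2u-\nabla^4u+au(c-u)(u-b),\qquad b<c, \tag{4}
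$$

with $P=c$ and $Q=0$. The growth rate at $P$ is $D\rho-\rho^2-ac(c-b)$. A band of unstable wavenumbers therefore exists when $ac(c-b)<D^2/4$.

### 2.4 Nonlocal advection

For an odd kernel $K\in L^1(\mathbb R^N;\mathbb R^N)$, set $\mathcal Ku(x)=\int K(y)u(x+y)\,dy$ and consider

$$
u_t=D\nabla^2u+au(c-u)(u-b)-d\,\nabla\cdot\big(u(1-u)\mathcal Ku\big), \tag{5}
$$

with $b<c<1$ and $0\le u\le1$. Krause et al. use $K(y)=y\,e^{-|y|}/(2\pi|y|)$. Here $P=c$, $Q=0$ and the gap is $\eta=c-b$. The growth rate at $P$ is $-ac\eta-\mu(k)$, where now

$$
\mu(k)=D\rho-dc(1-c)\int k\cdot K(y)\,\sin(k\cdot y)\,dy .
$$

## 3 Results

**Theorem 1.** *There is an absolute constant $\kappa_0\ge10$ with the following property. Consider either*

- *system (2), with any $(J,D)$ satisfying (1) and $0<\varepsilon\le D/(4\kappa_0B^2)$; or*
- *equation (4), with $0<ac(c-b)<D^2/4$ and $ac^2\ge\kappa_0D^2$.*

*Let $\Omega$ be any periodic box on which $P$ is Turing unstable, or any Neumann box whose sides exceed a length $L_0$ depending only on the coefficients. Then:*

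1. *$Q$ is linearly stable, and every other steady state is linearly unstable.*
2. *Every solution is global and converges in $X$ to a steady state.*
3. *The initial data whose solutions converge to $Q$ form an open dense set with negligible complement.*

On a fixed box, the other two models admit a stronger conclusion.

**Theorem 2.** *In (3) or (5), fix a periodic box and all parameters except the Allee threshold ($d$ in (3), $b$ in (5)). Suppose that*

$$
\mu(k)\ne0\ \text{ for all }k\ne0,\qquad \mu(k)<0\ \text{ for some }k\ne0 . \tag{6}
$$

*For every sufficiently small gap $\eta>0$, the equilibrium $P$ is Turing unstable, yet every solution with $u_0\ge0$ (and $u_0\le1$ in (5)) is global and converges to a homogeneous equilibrium. For almost every datum satisfying these inequalities strictly, the limit is $Q$.*

Theorem 2 excludes all stationary, travelling, oscillatory and chaotic patterns, including unstable ones. Condition (6) says that the instability is still present at the fold $\eta=0$ and that no nonconstant mode is exactly neutral there.

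**Corollary 3.**

1. *If instead $\varepsilon>1/(4\delta)$ in (2), then on any box where $P$ is Turing unstable, almost every solution converges to a nonconstant steady state.*
2. *In Theorems 1 and 2, a transient pattern does form. There is $A>0$ such that any solution $z$ starting within $A$ of $P$ in $L^\infty$ and converging to $Q$ satisfies $\|z-\langle z\rangle\|_\infty\ge A$ at some time.*
3. *In Theorem 1 for (2), fix a box, a random datum and $q<1$. Change both reaction terms by any smooth perturbation that is sufficiently small in $C^1$ on a sufficiently large ball. The Turing instability persists, and with probability at least $q$ the solution still converges to a homogeneous equilibrium.*

We prove Theorem 1 in Sections 3.1–3.4, Theorem 2 in Section 3.5 and Corollary 3 in Section 3.6.

### 3.1 A common stationary problem

Applying $\partial_t-D\nabla^2-J_{22}$ to the first equation of (2) eliminates $v$ and gives

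$$
u_{tt}+\Gamma u_t+E'(u)=0,\qquad \Gamma=|\operatorname{tr}J|-(1+D)\nabla^2, \tag{7}
$$

where

$$
E(u)=\int_\Omega\Big(\frac D2|\nabla^2u|^2-\frac B2|\nabla u|^2+\frac\delta2u^2-\frac13u^3+\frac\varepsilon4u^4\Big).
$$

Because the nonlinearity sits in a cross-coupling term, (7) is a damped wave equation for every $J$ satisfying (1). Equation (4) is the gradient flow $u_t=-E'(u)$ of an energy of the same form, with a different quartic potential.

In (2), the hypothesis on $\varepsilon$ gives $4\varepsilon\delta<1$. Put $u=u_+(1-U)$ and rescale $x\mapsto\sqrt{B/D}\,x$. In (4), put $u=cU$ and rescale $x\mapsto\sqrt D\,x$. In both cases the steady states solve

$$
\nabla^4U+\nabla^2U+p(U)=0,\qquad p(U)=\kappa U(1-U)^2-rU(1-U), \tag{8}
$$

with

$$
(\kappa,r)=\Big(\frac{D\varepsilon u_+^2}{B^2},\frac{D\delta}{B^2}\Big)\ \text{ for (2)},\qquad
(\kappa,r)=\Big(\frac{ac^2}{D^2},\frac{ac(c-b)}{D^2}\Big)\ \text{ for (4)}.
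$$

This is the stationary quadratic–cubic Swift–Hohenberg equation (see Burke and Knobloch 2006). Since $u_+>1/(2\varepsilon)$, the hypotheses of Theorem 1 give $\kappa\ge\kappa_0$ and $0<r<1/4$.

The states $Q$ and $P$ become $U=0$ and $U=1$. In the rescaled variables, Turing instability means that

$$
\rho^2-\rho+r<0\quad\text{for some admissible }\rho . \tag{9}
$$

The Hessian $E''$ at a steady state is a positive multiple of the quadratic form

$$
\mathcal H_U(\psi)=\int_\Omega\Big(\big|(\nabla^2+\tfrac12)\psi\big|^2+\big(p'(U)-\tfrac14\big)\psi^2\Big).
$$

### 3.2 All other steady states inherit the instability

We first show that no steady state can come close to both $P$ and $Q$. The estimate is local, which makes it independent of the box.

**Lemma 4.** *There are absolute constants $\kappa_0\ge10$ and $C$ such that, for $\kappa\ge\kappa_0$ and $0<r<1/4$, every periodic solution of (8) satisfies $|U|\le C$ and either $U\equiv0$ or $U>1/2$ everywhere.*

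*Proof.* By adding dummy variables, we may regard $U$ as a smooth periodic function on $\mathbb R^3$. Fix $x_0$ and set

$$
\phi=e^{-g}=\operatorname{sech}(|x-x_0|/2),\qquad w=\phi U .
$$

Then $|\nabla g|\le1/2$ and $0\le\nabla^2g\le3/4$. Define

$$
w_1=\nabla^2w+\big(\tfrac12+|\nabla g|^2\big)w,\qquad w_2=2\nabla g\cdot\nabla w+w\nabla^2g,
$$

so that

$$
\phi\,(\nabla^2+\tfrac12)U=w_1+w_2,\qquad \phi^{-1}(\nabla^2+\tfrac12)(\phi^2U)=w_1-w_2 .
$$

Multiplying (8) by $\phi^2U$ and integrating over $\mathbb R^3$ gives

$$
\|w_1\|^2-\|w_2\|^2-\tfrac14\|w\|^2+\int\phi^2Up(U)=0 . \tag{10}
$$

Write $\xi=\|\nabla^2w\|$, $\zeta=\|w\|$ and $I=\int\phi^2U^2(1-U)^2$. Using $\|\nabla w\|^2\le\xi\zeta$ and $r|1-U|\le\frac18\big(1+(1-U)^2\big)$, we obtain

$$
\|w_1\|^2\ge\xi^2-\tfrac32\xi\zeta,\qquad
\|w_2\|^2\le2\xi\zeta+\tfrac98\zeta^2,\qquad
\int\phi^2Up(U)\ge(\kappa-\tfrac18)I-\tfrac18\zeta^2 .
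$$

Since $\frac72\xi\zeta\le\frac12\xi^2+\frac{49}8\zeta^2$, identity (10) yields $\frac12\xi^2+(\kappa-\frac18)I\le8\zeta^2$. The pointwise bound $U^2\le4+U^2(1-U)^2$ gives $\zeta^2\le4\int\phi^2+I$. Hence

$$
\tfrac12\xi^2+(\kappa-9)I\le C_0:=32\int_{\mathbb R^3}\phi^2 . \tag{11}
$$

For $\kappa\ge10$, this bounds $w$ in $H^2(\mathbb R^3)\subset C^{0,1/2}(\mathbb R^3)$ by an absolute constant. As $x_0$ is arbitrary, $U$ is also bounded in $C^{0,1/2}$ by an absolute constant.

Suppose that $U(x_0)=1/2$. Then $1/4\le U\le3/4$ on a ball of fixed radius about $x_0$, so $I\ge c_0$ for an absolute $c_0>0$. This contradicts (11) when $\kappa\ge\kappa_0:=10+C_0/c_0$. Thus either $U>1/2$ everywhere or $U<1/2$ everywhere.

In the second case, $Up(U)=U^2(1-U)\big(\kappa(1-U)-r\big)\ge2U^2$. Multiplying (8) by $U$ and integrating over one period gives

$$
0=\int\Big(\big|(\nabla^2+\tfrac12)U\big|^2-\tfrac14U^2+Up(U)\Big)\ge\int U^2,
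$$

so $U\equiv0$. ∎

**Lemma 5.** *Under the hypotheses of Theorem 1, $\mathcal H_U$ takes a negative value at every steady state $U\not\equiv0$.*

*Proof.* Let $\gamma=2(\kappa+r)/r>8\kappa$. Expanding in powers of $1-U$ gives the identity

$$
p'(U)-r-\gamma p(U)=(1-U)^2\big[3\kappa-\gamma(\kappa U+r)\big].
$$

By Lemma 4, $U>1/2$, so the bracket is negative and

$$
p'(U)\le r+\gamma p(U)\quad\text{throughout }\Omega . \tag{12}
$$

On a periodic box, integrating (8) gives $\langle p(U)\rangle=0$. Therefore $\langle p'(U)\rangle\le r$. For a wavevector satisfying (9),

$$
\mathcal H_U(\cos k\cdot x)+\mathcal H_U(\sin k\cdot x)
=|\Omega|\big(\rho^2-\rho+\langle p'(U)\rangle\big)
\le|\Omega|(\rho^2-\rho+r)<0 .
$$

On a Neumann box, Lemma 4 and (12) apply after even reflection. Fix $\chi\in C_c^\infty((0,1)^N)$ with $\int\chi^2=1$. Let $\chi_R(x)=R^{-N/2}\chi(x/R)$, where $R\ge1$ is at most the shortest rescaled side. The function $\psi=\chi_Re^{ix_1/\sqrt2}$ satisfies $\|(\nabla^2+\frac12)\psi\|^2\le CR^{-2}$. By (8) and the bound on $U$,

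$$
\int p(U)\chi_R^2=-\int U\,(\nabla^4+\nabla^2)(\chi_R^2)\le CR^{-2}.
$$

Using (12), we find

$$
\mathcal H_U(\operatorname{Re}\psi)+\mathcal H_U(\operatorname{Im}\psi)\le r-\tfrac14+C(1+\gamma)R^{-2}.
$$

This is negative once $R$ exceeds a value depending only on $\kappa$ and $r$, which defines $L_0$. ∎

*Proof of Theorem 1(1).* For (4), the linearisation is $-E''$, so Lemma 5 gives a positive eigenvalue at every steady state other than $Q$.

For (2), consider the least eigenvalue of the self-adjoint operator $\lambda^2+\lambda\Gamma+E''(u)$. It is continuous in $\lambda\ge0$, negative at $\lambda=0$ and positive for large $\lambda$. The operator therefore has a null vector $\psi$ for some $\lambda>0$. Then

$$
\big(\psi,\ (\lambda-\nabla^2-J_{11})\psi/J_{12}\big)
$$

is an eigenfunction of the linearisation of (2), with eigenvalue $\lambda$.

At $Q$ we have $p'(0)=\kappa-r>1/4$, so $E''$ is positive on every Fourier mode. So is $\Gamma$. All growth rates at $Q$ therefore have negative real part in both models. ∎

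### 3.3 Convergence to a steady state

**Lemma 6.** *On any box, every solution of (4), or of (2) with (1) and any $\varepsilon>0$, is global and converges in $X$ to a steady state.*

We follow the method of Simon (1983) and Haraux and Jendoubi (1999). It rests on the Łojasiewicz–Simon inequality, which we use in the following case of Feehan and Maridakis (2020, Theorem 1). If $E:H^2\to\mathbb R$ is analytic, $E'(u_*)=0$, and $E''(u_*):H^2\to H^{-2}$ is Fredholm of index zero, then for some $\sigma\in[1/2,1)$ and $C>0$,

$$
|E(u)-E(u_*)|^\sigma\le C\|E'(u)\|_{H^{-2}}\quad\text{near }u_*\text{ in }H^2 . \tag{13}
$$

Our energies are continuous polynomials on $H^2$. Their Hessians are compact perturbations of multiples of $1+\nabla^4$, so (13) applies.

*Proof.* By reflection, it suffices to treat periodic boxes. The quartic term and $\|\nabla u\|^2\le\|u\|\|\nabla^2u\|$ give $E(u)\ge C^{-1}\|u\|_{H^2}^2-C$. For (2), equation (7) gives

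$$
\frac d{dt}\Big(\tfrac12\|u_t\|^2+E(u)\Big)=-\int u_t\Gamma u_t\le-|\operatorname{tr}J|\,\|u_t\|^2 .
$$

Thus $u$ is bounded in $H^2\subset L^\infty$ and $u_t$ is bounded in $L^2$. The first equation of (2) then bounds $v$ in $L^2$. Away from $t=0$, parabolic smoothing bounds $v$ in $H^1$, and then $(u,v)$ in $H^{5/2}$. The orbit is therefore global and precompact in $X$.

By LaSalle's principle, its limit set consists of steady states with a common energy $E_\infty$. Consequently

$$
G:=\|u_t\|+\|E'(u)\|_{H^{-2}}\to0 .
$$

A finite covering of the limit set shows that (13) holds along the orbit for large $t$, with $E(u_*)=E_\infty$ and a single exponent $\sigma$.

For small $\nu>0$, define

$$
F=\tfrac12\|u_t\|^2+E(u)-E_\infty+\nu\,(E'(u),u_t)_{H^{-2}} .
$$

The operators $(1-\nabla^2)^{-2}E''(u)$ and $(1-\nabla^2)^{-1}\Gamma$ are uniformly bounded on $L^2$ along the orbit. Hence

$$
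\begin{aligned}
\frac d{dt}(E'(u),u_t)_{H^{-2}}
&=(E''(u)u_t,u_t)_{H^{-2}}-(E'(u),\Gamma u_t)_{H^{-2}}-\|E'(u)\|_{H^{-2}}^2\\
&\le C\|u_t\|^2-\tfrac12\|E'(u)\|_{H^{-2}}^2 .
\end{aligned}
$$

For small $\nu$, this gives $F'\le-G^2/C$. Since $F\to0$, we have $F\ge0$. By (13) and $2\sigma\ge1$, we also have $F^\sigma\le CG$ for large $t$.

If $F$ vanishes at some time, the solution is stationary thereafter. Otherwise $-(F^{1-\sigma})'\ge G/C$, so $\int^\infty\|u_t\|\,dt<\infty$. Thus $u$ converges in $L^2$. At a steady state, $u$ determines $v$, so the limit set is a single point.

For (4), $E$ decreases, which bounds $u$ in $H^2$ and then in $H^3$ away from $t=0$. The same argument applies with $F=E(u)-E_\infty$, since $F'=-\|u_t\|^2\le-G^2/C$. ∎

### 3.4 Unstable states attract a negligible set

Steady states on a periodic box need not be isolated or hyperbolic. The next lemma allows for this. It combines the usual cone argument for centre-stable manifolds (Henry 1981) with the backward uniqueness argument of Bardos and Tartar (1973).

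Each of our models has the form $z_t+\mathcal Az=\mathcal N(z)$. Here $\mathcal A$ is a positive self-adjoint Fourier multiplier with compact resolvent, built from $1-\nabla^2$, $1-D\nabla^2$ or $1+\nabla^4$. The map $\mathcal N:X\to X_{-1/2}$ is a continuous polynomial, where $X_\theta$ is the scale of spaces generated by $\mathcal A$. The solution maps $S_t$ are smooth on their domains.

**Lemma 7.** *Let $\mathcal O\subset X$ be an open set of data with global solutions. The data in $\mathcal O$ whose solutions converge to a linearly unstable steady state form a negligible set.*

*Proof.* **Step 1: $DS_T(z)$ has dense range.** Norms in this step are those of $X$. Let $h_0$ be orthogonal to the range, and solve the adjoint equation

$$
h'+\mathcal Ah=j,\qquad j=D\mathcal N(S_{T-t}z)^*h,\qquad h(0)=h_0 .
$$

Duality gives $h(T)=0$, and $\|j\|\le C\|\mathcal A^{1/2}h\|$. At positive times when $h\ne0$, the quotient $\Lambda=\|\mathcal A^{1/2}h\|^2/\|h\|^2$ satisfies

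$$
\Lambda'=\frac{-2\|(\mathcal A-\Lambda)h\|^2+2((\mathcal A-\Lambda)h,j)}{\|h\|^2}\le\frac{\|j\|^2}{2\|h\|^2}\le C\Lambda .
$$

Thus $\Lambda$ cannot blow up. Since $(\log\|h\|)'\ge-\Lambda-C\sqrt\Lambda$, a nonzero solution cannot reach zero. Hence $h_0=0$.

**Step 2: an expanding cone.** Let $z_*$ be a linearly unstable steady state. The compact operator $DS_1(z_*)$ gives a splitting $X=X_+\oplus X_-$, corresponding to the spectrum outside and inside the closed unit disc, with $X_+\ne\{0\}$. Choose an equivalent norm $|y|=\max(|y_+|,|y_-|)$ in which this operator expands $X_+$ by at least $\beta_+$ and has norm at most $\beta_-$ on $X_-$, where $1<\beta_-<\beta_+$.

Take a closed ball $\mathcal B$ about $z_*$ on which $|DS_1-DS_1(z_*)|\le(\beta_+-\beta_-)/3$. Suppose that two points of $\mathcal B$ differ by a vector in the open cone $\mathcal C=\{|y_+|>|y_-|\}$. Their images also differ by a vector in $\mathcal C$, longer by a fixed factor greater than one. The two orbits therefore cannot both remain in $\mathcal B$ for ever.

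**Step 3: covering.** Since $X$ is separable, the interiors of countably many such balls cover all linearly unstable steady states. It suffices to show that each set

$$
Z=\{z\in\mathcal O:S_mz\in\mathcal B\text{ for all integers }m\ge n\}
$$

is negligible. Let $z_0\in Z$. By Step 1, there is a trigonometric polynomial $e$ with $DS_n(z_0)e\in\mathcal C$. On a small closed ball $\mathcal B'\subset\mathcal O$ about $z_0$, the vectors $DS_n(z)e$ lie in a convex subset of $\mathcal C$.

If $z$ and $z+\tau e$ lie in $\mathcal B'$ and $\tau\ne0$, then $S_n(z+\tau e)-S_nz\in\mathcal C$. By Step 2, at most one of these two points belongs to $Z$. So the closed set $Z\cap\mathcal B'$ meets each line parallel to $e$ at most once. Countably many such sets cover $Z$. ∎

*Proof of Theorem 1(2) and (3).* Part (2) is Lemma 6. The basin of $Q$ is open because $Q$ is asymptotically stable. Every solution outside it converges to a linearly unstable steady state, by part (1). The complement of the basin is therefore negligible by Lemma 7, and the basin is dense by Baire's theorem. ∎

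### 3.5 Chemotaxis and nonlocal advection

*Proof of Theorem 2.* In both models the reaction term is

$$
f(u)=\alpha u(s-u)(u-s+\eta)=-\alpha u(u-s)^2+\alpha\eta\,u(s-u),
$$

where $(\alpha,s)=(1,b)$ in (3) and $(\alpha,s)=(a,c)$ in (5). We take $\eta\le s/2$. The transport conserves mass, so $m=\langle u\rangle$ satisfies

$$
m'=\langle f(u)\rangle . \tag{14}
$$

The constants below are independent of $\eta$ and of the solution.

**Step 1: eventual bounds.** The maximum principle preserves $u\ge0$ in (3) and $0\le u\le1$ in (5). For (3), we obtain an upper bound by a standard damping argument (compare Winkler 2010). Testing the two equations with $u$ and $-\nabla^2v$ gives

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|u\|^2&\le C-\tfrac14\int u^4+C\|\nabla^2v\|^2,\\
\tfrac12\tfrac d{dt}\|\nabla v\|^2&\le-\tfrac D2\|\nabla^2v\|^2-a\|\nabla v\|^2+C\|u\|^2 .
\end{aligned}
$$

A suitable positive combination $Y$ of $\|u\|^2$ and $\|\nabla v\|^2$ satisfies $Y'\le C-Y/C$. Thus $\|u\|$ is bounded, and eventually at most $C$. For $N\le3$, the heat semigroup obeys

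$$
\|\nabla e^{t\nabla^2}\|_{L^2\to L^5}\le C(1+t^{-19/20}),\qquad
\|e^{t\nabla^2}\nabla\cdot\|_{L^4\to L^\infty}\le C(1+t^{-7/8}).
$$

By the first estimate, $\|\nabla v\|_{L^5}$ is also bounded, and eventually at most $C$. Now apply Duhamel's formula for $u$ with the operator $\nabla^2-1$, using the second estimate together with

$$
f(u)+u\le C,\qquad \|u\nabla v\|_{L^4}\le\|u\|_\infty^{9/10}\|u\|^{1/10}\|\nabla v\|_{L^5}.
$$

The resulting inequality for $\sup_t\|u\|_\infty$ is sublinear, so $u$ is bounded. Moreover, $M=\limsup_{t\to\infty}\|u\|_\infty$ satisfies $M\le C+CM^{9/10}$.

In both models, parabolic regularity now gives global existence and uniform eventual bounds on all derivatives. Each solution has a compact limit set $\omega$, made up of complete orbits on which $u$ is uniformly bounded and Lipschitz in $(x,t)$.

**Step 2: the limit set is $\{Q\}$ or lies near $u=s$.** The state $Q$ is linearly stable, so $Q\in\omega$ implies convergence to $Q$. Suppose from now on that $Q\notin\omega$.

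At a point of $\omega$ minimising $m$, equation (14) gives $\langle f(u)\rangle=0$. There $u\not\equiv0$, since otherwise the orbit through that point would tend to $Q$. As $f<0$ on $(0,s/2)$, we have $\max u\ge s/2$. The Lipschitz bound then gives $m\ge m_0>0$ throughout $\omega$.

We claim that, for any $\theta>0$, we have $|u-s|\le\theta$ throughout $\omega$ once $\eta$ is small enough. If not, take a sequence of counterexamples with $\eta\to0$ and shift time so that the violation occurs at $t=0$. The Arzelà–Ascoli theorem gives a bounded Lipschitz limit $u\ge0$ on $\Omega\times\mathbb R$ with

$$
u\not\equiv s,\qquad m\ge m_0,\qquad m'=-\alpha\langle u(u-s)^2\rangle .
$$

The last expression is integrable in time, so $u(u-s)^2\to0$ uniformly as $t\to\pm\infty$. Since $\Omega$ is connected and $m\ge m_0$, it follows that $u\to s$ at both ends. The monotone function $m$ is therefore constant. Hence $u(u-s)^2\equiv0$, and so $u\equiv s$, a contradiction.

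**Step 3: the limit set is homogeneous.** Let $\tilde z=z-\langle z\rangle$ along a complete orbit $z$ in $\omega$. Then

$$
\tilde z_t=\mathcal L\tilde z+h,
$$

where $\mathcal L$ is the linearisation at $P$ for $\eta=0$. The remainder $h$ occurs only in the $u$-equation. It equals $f(u)-\langle f(u)\rangle$ plus

$$
-c\nabla\cdot\big((u-s)\nabla\tilde v\big)\ \text{ in (3)},\qquad
-d\,\nabla\cdot\big([u(1-u)-s(1-s)]\mathcal K\tilde u\big)\ \text{ in (5)}.
$$

In (5) we have used that $\mathcal K$ annihilates constants.

Let $W$ be the mean-zero subspace of $L^2\times H^1$ for (3), or of $L^2$ for (5). Since $|f'(u)|\le C(\theta+\eta)$ for $|u-s|\le\theta\le1$,

$$
\|h\|_{H^{-1}}\le C(\theta+\eta)\|\tilde z\|_W .
$$

By (6), the sectorial operator $\mathcal L$ has no imaginary spectrum on $W$, so it has an exponential dichotomy. Its Green's function, acting from $H^{-1}$ in the $u$-component to $W$, has norm at most $C(1+|t|^{-1/2})e^{-|t|/C}$. This bound is integrable. As $\tilde z$ is bounded for all $t\in\mathbb R$,

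$$
\sup_t\|\tilde z\|_W\le C(\theta+\eta)\sup_t\|\tilde z\|_W .
$$

Choosing first $\theta$ and then $\eta$ small gives $\tilde z\equiv0$.

**Step 4: convergence.** Along the original solution, (14) now reads $m'=f(m)+o(1)$. At large times, any level at which $f\ne0$ can be crossed in only one direction. Since $f$ has just three zeros, $m$ converges, and its limit is one of them. In (3), $v$ then converges to that limit divided by $a$.

The equilibrium $u=s-\eta$ is unstable to homogeneous perturbations. The equilibrium $P$ is kinetically stable for $\eta>0$, and is Turing unstable for small $\eta$ by (6). Lemma 7, applied with $\mathcal O=\{u_0>0\}$ or $\{0<u_0<1\}$, completes the proof. ∎

Condition (6) is open, and the constants in this proof are locally uniform in the remaining parameters. Theorem 2 therefore holds on open parameter sets.

### 3.6 Consequences

*Proof of Corollary 3.* (1) When $4\varepsilon\delta>1$, the only homogeneous equilibrium is $P$, which is linearly unstable. The claim follows from Lemmas 6 and 7.

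(2) While $z$ stays near $P$, its mean obeys the kinetic equations up to an error $O(\|z-\langle z\rangle\|_\infty)$. The state $P$ is linearly stable for these equations. If $A$ is small and $\|z-\langle z\rangle\|_\infty<A$ for all time, a small sublevel set of a quadratic Lyapunov function therefore traps the mean near $P$. This prevents convergence to $Q$.

(3) The basin of $Q$ has probability one, so it contains a compact set of probability at least $q$. Under small $C^1$ perturbations, $P$ continues to a Turing-unstable equilibrium. Likewise, $Q$ continues to a stable homogeneous equilibrium that attracts a fixed $L^\infty$ neighbourhood of $Q$. The unperturbed solutions from the compact set enter this neighbourhood within a bounded time and remain bounded until then. By continuous dependence, so do the perturbed solutions. ∎

## 4 Discussion

Theorem 1 and Corollary 3(1) show that the linear data of a two-species system never decide whether a pattern persists. For every pair satisfying (1), the family (2) contains systems in which almost every solution becomes homogeneous and systems in which almost every solution converges to a pattern. They have the same dispersion relation and the same quadratic term. Enlarging the domain, or using a large random perturbation, does not restore patterning in the first case.

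The mechanism is inequality (12). The mean value of $p'(U)$ on any steady state other than $Q$ is at most its value at $P$. On a periodic box, the waves that destabilise $P$ therefore destabilise every candidate pattern too. If instead all modes are strictly stable at $P$, then $P$ has an open basin of attraction. It is thus the Turing instability that makes tipping to $Q$ almost certain. In the chemotaxis and advection models, this tipping is extinction.

The results have limits. We have not optimised $\kappa_0$, and the value given by the proof is very large. The base parameters of Krause et al. for (4), where $\kappa\approx2.4$, are not covered. Their observation of occasional persistent patterns near that point suggests that some lower bound on $\kappa$ is needed. Our reaction–diffusion system has a different nonlinearity from theirs, and for general perturbations of it we prove convergence only with high probability. The admissible gap in Theorem 2 depends on the box and is not explicit.

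It would be useful to find the least possible $\kappa_0$ and to make Theorem 2 uniform in the domain. A further question is whether Theorem 1 holds for every Turing-unstable Jacobian with three or more species, where the reduction (7) is no longer available.
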